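# Hochschild duality for quantum homogeneous spaces by comparing two resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Krähmer's duality theorem for smooth Cohen–Macaulay quantum homogeneous spaces. It uses only the Hopf algebra axioms, the definition of faithful flatness and elementary homological algebra. The printed statement needs a left–right correction, and we determine exactly when it holds without that correction. The same method shows that the dualising bimodule is invertible in the Gorenstein case, with two-sided faithful flatness in place of Krähmer's stronger hypothesis $AB^+=B^+A$.

## 1. Results

We work over a field $k$ and write $\otimes=\otimes_k$ and $\Delta(a)=a_1\otimes a_2$. Put $B^e=B\otimes B^{\rm op}$. A $B$-bimodule is a left $B^e$-module by $(b\otimes c)m=bmc$, and a right one by $m(b\otimes c)=cmb$. We write
$$H^n(B,M)=\operatorname{Ext}^n_{B^e}(B,M),\qquad H_n(B,M)=\operatorname{Tor}_n^{B^e}(M,B),$$
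and use the second notation for bounded complexes $M$ too.

The hypotheses of Krähmer's main theorem [K, Theorem 1] are as follows.

* **(K1)** $A$ is a Hopf algebra with bijective antipode $S$, and $B$ is a subalgebra with $\Delta(B)\subset B\otimes A$. As a right $B$-module, $A$ is faithfully flat.
* **(K2)** $B$ is *smooth*: it has a finite resolution by finitely generated projective bimodules. The least length of such a resolution is $\dim B$.
* **(K3)** The counit is *Cohen–Macaulay*: for some $d$, the spaces $E^n:=\operatorname{Ext}^n_B(k,B)$, computed in left modules, vanish for $n\ne d$.

The counit is *Gorenstein* if moreover $\dim_kE^d=1$. Put $\omega=H^d(B,B^e)$, with the bimodule structure induced by right multiplication in $B^e$.

**Theorem A.** *Assume (K1)–(K3). Then $d=\dim B$, and $H^n(B,B^e)=0$ for $n\neq d$. For every bimodule $M$ there are natural isomorphisms*
$$H^n(B,M)\cong H_{d-n}(B,\omega\otimes^{\mathbf L}_BM)\cong H_{d-n}(B,M\otimes^{\mathbf L}_B\omega).$$
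*In particular,*
$$H^n(B,M)\cong\begin{cases}H_{d-n}(B,M\otimes_B\omega)&\text{if $M$ is right flat,}\\ H_{d-n}(B,\omega\otimes_BM)&\text{if $M$ is left flat.}\end{cases}$$

### The printed statement

Theorem 1 of [K] is printed with the other pairing of sides. It asserts
$$H^n(B,M)\cong H_{d-n}(B,\omega\otimes_BM)\tag{$*$}$$
for *right* flat $M$. It is deduced from a statement about arbitrary smooth algebras, [K, Theorem 4], which is false with this pairing (see the example in §3). The argument given there establishes the formula with $\omega\otimes_B^{\mathbf L}M$. The result to which it refers for details, [KK, Theorem 1], has the order $M\otimes_B\omega$.

Theorem A contains both of these corrected forms, under exactly Krähmer's hypotheses. For the formula as printed we prove the following.

**Theorem B.** *Assume (K1)–(K3). The following are equivalent:*

1. *$(*)$ holds naturally for all bimodules $M$;*
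2. *$(*)$ holds for all right flat bimodules $M$;*
3. *(K3) also holds for right modules, that is, $\operatorname{Ext}^n_{B^{\rm op}}(k,B)=0$ for $n\ne d$;*
4. *$\omega$ is flat as a right $B$-module.*

*They all hold if $A$ is flat as a left $B$-module.*

Left flatness is automatic if $A$ is commutative or if $AB^+=B^+A$ [MS, Remark 1.3], where $B^+=B\cap\ker\varepsilon$. It also holds if $A$ is Noetherian and residually finite-dimensional and $B$ is right Noetherian [S1, Theorem 4.5].

**What is not proved.** I do not show that condition 3 follows from (K1)–(K3) alone, and the argument in [K] does not show it either. A failure would refute the printed formula. It would also give an extension that is right faithfully flat but not left flat. I know of no such extension, and the left–right symmetry of faithful flatness is posed as an open problem in [K, Question 3] and [S2].

### Invertibility

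**Theorem C.** *Assume (K1)–(K3). If $A$ is also left faithfully flat over $B$ and $\dim_kE^d<\infty$, then $\omega$ is an invertible bimodule.*

By [MS, Remark 1.3], (K1) and $AB^+=B^+A$ imply that $A$ is left faithfully flat. So Theorem C contains Krähmer's second main result, [K, Theorem 2]. His Question 1 asks whether the hypothesis $AB^+=B^+A$ can be dropped. Theorem C shows that it can for every extension that is faithfully flat on both sides.

### Previous work and what is new

Duality in Hochschild (co)homology is due to Van den Bergh [V], with a general form in [KK]. Brown and Zhang [BZ] treated Noetherian AS-Gorenstein Hopf algebras. Le Clainche [LC, §2] gives the Cohen–Macaulay version for $B=A$. Liu and Wu [LW] study rigid dualising complexes of quantum homogeneous spaces. The only proofs I know in the generality of [K] are those in [K].

The Hopf identities in §2 are known. They go back to [FT, GK, BZ] and appear for coideal subalgebras in [K, §§2.4–2.5]. We prove them from scratch. The simplifications are these.

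* **Duality.** The proof in [K] splits $B$ off $A$ by the Masuoka–Wigner theorem [MW], which rests on Takeuchi's theory of relative Hopf modules and coflatness. We need no splitting, because faithful flatness applies directly to the dual of a resolution. Bar complexes and the transport of trimodule structures also disappear. The whole proof is §2, and it does not use bijectivity of $S$.
* **Invertibility.** The proof in [K, §§2.6–2.9] constructs an action of the finite dual of $A$ on cochains and proves it rational on $\omega$. It then identifies $\omega$ with a cotensor product and shows that a twisting endomorphism is bijective. We replace this by a second comparison of two resolutions and a short faithfulness argument.

I have not found Theorem B, or Theorem C in this generality, in the literature.

## 2. Proof of Theorem A

Let $P\to B$ be a resolution of length $\dim B$ by finitely generated projective bimodules. Put
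$$D=\operatorname{Hom}_{B^e}(P,B^e).$$
This is a complex of finitely generated projective bimodules, and $\operatorname{Hom}_{B^e}(P,M)=D\otimes_{B^e}M$. In particular, for a left $B$-module $X$ and a right $B$-module $Y$,
$$H^n(B,X\otimes Y)=H^n(Y\otimes_BD\otimes_BX).\tag{1}$$

The augmented complex $P\to B$ is contractible as a complex of left modules, and also as a complex of right modules. So it stays exact when tensored over $B$ on either side. In particular, $Q=P\otimes_Bk$ is a resolution of $k$ by finitely generated projective left $B$-modules.

For a $(B,A)$-bimodule $M$, let $M^{\rm ad}$ be the left $B$-module with action $b\cdot m=b_1mS(b_2)$.

**Lemma.** *There are isomorphisms*
$$H^n(B,M)\cong\operatorname{Ext}^n_B(k,M^{\rm ad}),\tag{2}$$
$$H^n(Y\otimes_BD)\cong E^n\otimes Y,\tag{3}$$
*natural in the $(B,A)$-bimodule $M$ and the right $A$-module $Y$.*

*Proof.* The $(B,A)$-bimodule $A$ has two resolutions,
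$$P\otimes_BA\qquad\text{and}\qquad Q\otimes A,$$
where the second carries the actions $b(q\otimes a)a'=b_1q\otimes b_2aa'$. For these we have
$$\operatorname{Hom}_{B,A}(P\otimes_BA,M)=\operatorname{Hom}_{B^e}(P,M),\qquad \operatorname{Hom}_{B,A}(Q\otimes A,M)=\operatorname{Hom}_B(Q,M^{\rm ad}).$$
The first equality is extension of scalars. For the second, a right $A$-linear map $q\otimes a\mapsto g(q)a$ is left $B$-linear exactly when $g(b_1q)b_2=bg(q)$. By the antipode axioms this is equivalent to $g(bq)=b_1g(q)S(b_2)$.

Both right-hand sides are exact in $M$ in each degree. So both resolutions are projective, hence homotopy equivalent. This proves (2).

Now take $M=B\otimes Y$. The module $M^{\rm ad}$ is free on the vector space $1\otimes Y$, since the map
$$b\otimes y\longmapsto b\cdot(1\otimes y)=b_1\otimes yS(b_2)$$
has inverse $b\otimes y\mapsto b_1\otimes yS^2(b_2)$. As $Q$ is finitely generated, we get $\operatorname{Hom}_B(Q,M^{\rm ad})\cong\operatorname{Hom}_B(Q,B)\otimes Y$. Together with (1) and (2), this gives (3). ∎

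*Proof of Theorem A.* Take $Y=A$ in (3). Since $A$ is right flat,
$$A\otimes_BH^n(D)\cong E^n\otimes A.\tag{4}$$
Faithful flatness and (K3) give $H^n(B,B^e)=H^n(D)=0$ for $n\ne d$.

The cohomology of $D$ in its top degree $\dim B$ is nonzero. Otherwise the last differential of $D$ would be a split surjection, its dual in $P$ would be a split injection, and $P$ could be shortened. Hence $d=\dim B$.

So $D$ is a projective resolution of $\omega$, with $D^n$ in homological degree $d-n$. As $D$ is a bounded complex of projectives, the quasi-isomorphism $M\otimes_BP\to M$ induces
$$(D\otimes_BM)\otimes_{B^e}P=D\otimes_{B^e}(M\otimes_BP)\xrightarrow{\ \sim\ }D\otimes_{B^e}M=\operatorname{Hom}_{B^e}(P,M).$$
The first equality holds because both sides are $D\otimes_BM\otimes_BP$ modulo commutators with $B$.

The terms of $D$ are projective on each side, so $D\otimes_BM$ represents $\omega\otimes_B^{\mathbf L}M$. Taking homology gives the first isomorphism of the theorem. Using $P\otimes_BM$ instead gives the one for $M\otimes_B^{\mathbf L}\omega$. When $M$ is flat on the side being tensored, the derived tensor product is the ordinary one. ∎

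## 3. The order of the tensor factors

The algebra $A^{\rm op}$, with the same coproduct, is a Hopf algebra with antipode $S^{-1}$. The Lemma used no flatness, so it applies to $B^{\rm op}\subset A^{\rm op}$. It gives
$$H^n(D\otimes_BX)\cong\operatorname{Ext}^n_{B^{\rm op}}(k,B)\otimes X\quad\text{for every left $A$-module }X.\tag{5}$$
Also, for any algebra $B$ and any left module $N$,
$$H_j(B,N\otimes B)=H_j(P\otimes_BN)=0\quad\text{for }j\ne0.\tag{6}$$

*Proof of Theorem B.* Theorem A gives $4\Rightarrow1$, and $1\Rightarrow2$ is trivial.

$2\Rightarrow3$. The bimodule $M=k\otimes B$ is right free, and $\omega\otimes_BM=(\omega\otimes_Bk)\otimes B$. By $(*)$ and (6), $H^n(B,M)=0$ for $n\neq d$. By (1) and (5), this space is $\operatorname{Ext}^n_{B^{\rm op}}(k,B)$.

$3\Rightarrow4$. By (5), for every left $A$-module $X$ and every $i>0$,
$$\operatorname{Tor}_i^B(\omega,X)=H^{d-i}(D\otimes_BX)=0.$$
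By faithful flatness, any left $B$-module $N$ embeds in the $A$-module $A\otimes_BN$. If $N'$ is the cokernel, then
$$\operatorname{Tor}^B_i(\omega,N)\cong\operatorname{Tor}^B_{i+1}(\omega,N')\qquad(i>0).$$
Repeat until the index exceeds $d$, the length of $D$. This shows $\operatorname{Tor}_1^B(\omega,N)=0$.

Finally, if $A$ is left flat, then $H^n(D\otimes_BA)=H^n(D)\otimes_BA$ vanishes for $n\ne d$. Condition 3 follows from (5). ∎

**Example.** Theorem 4 of [K] asserts $(*)$ for right flat bimodules over any smooth algebra with $H^n(B,B^e)=0$ for $n\ne d$. Here is a counterexample.

Let $\Lambda$ be the path algebra of the Kronecker quiver $\bullet\rightrightarrows\bullet$. It is hereditary and smooth of dimension $1$, and it has no nonzero projective-injective module. For a finite-dimensional left module $X$ with linear dual $X^*$,
$$H^0(\Lambda,X\otimes\Lambda)=\operatorname{Hom}_{\Lambda^{\rm op}}(X^*,\Lambda).$$
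For $X=\Lambda$ this vanishes, because the image of a map $\Lambda^*\to\Lambda$ is both injective and projective. So the hypothesis holds with $d=1$.

The right free bimodule $M=\Lambda^*\otimes\Lambda$ has $H^0(\Lambda,M)\cong\Lambda\ne0$. But $H_1(\Lambda,\omega\otimes_\Lambda M)=0$ by (6).

The faulty step in [K] is the claim that $D\otimes_BM$ resolves $\omega\otimes_BM$. This requires $\operatorname{Tor}^B_{>0}(\omega,M)=0$, which right flatness of $M$ does not supply. The example refutes only this general statement, not [K, Theorem 1] itself.

## 4. Proof of Theorem C

By Theorem B, $\omega$ is right flat and (K3) holds for right modules. So Theorem B also applies to $B^{\rm op}\subset A^{\rm op}$, and shows that $\omega$ is left flat.

On left $B$-modules, consider the exact functor $F=\omega\otimes_B-$ and its right adjoint $G=\operatorname{Hom}_B(\omega,-)$. The bimodule $\omega$ is invertible exactly when $F$ is an equivalence.

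**Step 1: $\omega$ is finitely generated projective as a left module.** By naturality in $Y$, the isomorphism (4) is left $A$-linear. So $A\otimes_B\omega$ is free of finite rank.

A left $B$-module $L$ is finitely generated whenever the $A$-module $A\otimes_BL$ is. Indeed, if finitely many elements $1\otimes l_i$ generate the latter, then $A\otimes_B(L/\sum Bl_i)=0$, so $L=\sum Bl_i$.

Apply this first to $\omega$. Then apply it to the kernel $L$ of a surjection $B^r\to\omega$, noting that $A\otimes_BL$ is a direct summand of $A^r$. Thus $\omega$ is finitely presented and flat, hence projective.

**Step 2: $FG\cong\mathrm{id}$.** By Step 1, the bimodule $\omega$ has two projective resolutions, $D$ and $\omega\otimes_BP$. We compute $\operatorname{Ext}^d_{B^e}(\omega,X\otimes B)$ from each.

For the first, biduality gives
$$\operatorname{Hom}_{B^e}(D,X\otimes B)=P\otimes_BX,$$
with $P_0\otimes_BX$ in cohomological degree $d$. The result is $X$.

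For the second, adjunction and Step 1 give
$$\operatorname{Hom}_{B^e}(\omega\otimes_BP,X\otimes B)=\operatorname{Hom}_{B^e}(P,GX\otimes B)=D\otimes_BGX.$$
The result is $FGX$.

Both computations are natural in $X$ and respect the left $B$-action on the second factor of $X\otimes B$. Hence $FG\cong\mathrm{id}$.

**Step 3: $FX\ne0$ whenever $X\ne0$.** Let $Y=A\otimes A$ with the right $A$-action $y\cdot a=\Delta(S^{-1}a)\,y$. Then $Z=(X\otimes Y)^{\rm ad}$ has the diagonal action
$$b(x\otimes a\otimes a')=b_1x\otimes b_2a\otimes b_3a'.$$
Since $P$ and $Q$ vanish above degree $d$, (1) and (2) give
$$Y\otimes_BFX\cong\operatorname{Ext}^d_B(k,Z)=E^d\otimes_BZ.$$

By right faithful flatness there is a nonzero linear functional $\lambda$ on $A\otimes_BX$. The map
$$Z\to A,\qquad x\otimes a\otimes a'\mapsto\lambda\big(S^{-1}(a)\otimes_Bx\big)\,a'$$
is surjective. It is $B$-linear because $S^{-1}(b_2)b_1=\varepsilon(b)$.

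So $E^d\otimes_BZ$ maps onto $E^d\otimes_BA$. The latter is nonzero, since $E^d\ne0$ by (4) and $A$ is left faithfully flat. Hence $FX\ne0$.

**Step 4: $F$ is an equivalence.** This is a standard argument about adjunctions (compare [J, Lemma A1.1.1]). Let $\eta$ and $e$ be the unit and counit, so that $e_{FX}\circ F\eta_X=\mathrm{id}$. Since $B\cong F(GB)$, the map $e_B$ is surjective.

By Step 2 we may view $e$ as a natural endomorphism of the identity functor, that is, as multiplication by a central element $z\in B$. Surjectivity of $e_B$ gives $zB=B$. So $z$ is a unit and $e$ is an isomorphism.

Then $F\eta_X$ is an isomorphism for every $X$. As $F$ is exact, it kills the kernel and cokernel of $\eta_X$. Both vanish by Step 3, so $\eta$ is an isomorphism too. ∎
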